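\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\newcommand{\R}{{\bf R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PDO}{$\Psi$DO}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}

\title[Artifacts in SAR]{Why are the artifacts in SAR unitary?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R_\gamma f$ denote the integrals of $f$ over the circles centered on a plane curve $\gamma$. Stefanov and Uhlmann proved that singularities at mirror points cancel in $R_\gamma f$ exactly when they are related by a certain Fourier integral operator, and that this operator is unitary modulo smoothing operators. We give a short proof of their theorem. Unitarity, to all orders at once, comes from the symmetry of two circles about the line through their centers. It requires no wave equation, no energy identity and no symbol computation. The argument works in every dimension.
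\end{abstract}

\maketitle

\section{Introduction}

A radar with an undirected beam, flying over flat ground, cannot separate echoes that come from the same distance. In the simplest model of Synthetic Aperture Radar (SAR), the flight path is a plane curve $\gamma$, and the data are the circular integrals
\begin{equation}\label{R}
R_\gamma f(r,s)=\int_{|x-\gamma(s)|=r}f\,\d\ell=\int\delta\big(r-|x-\gamma(s)|\big)f(x)\,\d x,\qquad r>0.
\end{equation}
One wants to find the wave front set $\WF(f)$ from them.

When $\gamma$ is a line, $R_\gamma$ annihilates all functions that are odd about it. This classical fact is the starting point of the uniqueness theory in \cite{AQ}. When $\gamma$ is curved, the symmetry survives microlocally: two covectors that are mirror images in a tangent line of $\gamma$ contribute to the same singularity of the data. Nolan and Cheney \cite{NC} explained the resulting artifacts by treating the forward map as a Fourier integral operator (FIO), a view of Radon transforms that goes back to \cite{GS}. See also \cite{F}, and \cite{WQ} for recent work on related transforms.

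Stefanov and Uhlmann \cite[Theorem~2.1]{SU} proved that, if the relevant lines meet $\gamma$ once and transversely, every singularity on the left of $\gamma$ can be canceled by one on the right, and that the operator $U$ relating the two is unitary. Their proof first converts $R_\gamma f$ into the trace of a wave, by an Abel transform which they show to be an elliptic pseudodifferential operator (\PDO). They invert the trace map by incoming solutions, identify $U$ with the reflection of a wave off $\gamma$, and obtain unitarity from conservation of energy for the Dirichlet problem.

The cancellation alone is known to follow from a parametrix of the forward map. Homan \cite{Ho} argued this way for SAR over non-flat ground, without a unitarity statement, and Monard, Stefanov and Uhlmann \cite{MSU} did so for the geodesic X-ray transform. For the latter transform, unitarity at the level of principal symbols is discussed in \cite{HMS}. Caday \cite{Ca} studied cancellation for \eqref{R}, to leading order, on non-closed curves.

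The purpose of this paper is to prove the whole theorem of \cite{SU} directly. For the cancellation we use the parametrix argument just mentioned. The step that is new, to our knowledge, is the proof of unitarity. If $R_L$ and $R_R$ are the left and right parts of $R_\gamma$, then $U=-R_R^{-1}R_L$, so $U$ is unitary precisely when
\[
R_LR_L^*=R_RR_R^*.
\]
The Schwartz kernels of these operators involve only \emph{two} points of $\gamma$ at a time, and two points lie on a line. So the exact symmetry of the straight path can be used on a curved one, with a secant in the role of the path. This is Lemma~\ref{lem}, whose proof is one change of variables. The wave equation appears only afterwards, when we check that our $U$ is the operator written down in \cite{SU}. The applications to closed curves in \cite{SU} follow by iterating the theorem along billiard trajectories, and we do not repeat them.

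\section{Main Results}

Let $\gamma:I\to\R^2$ be a smooth injective unit speed curve, where $I$ is an open interval, and let $\dot\gamma^\perp=(-\dot\gamma_2,\dot\gamma_1)$. The data live on $Y=\R_+\times I$, with measure $\d r\,\d s$. We write points of $T^*Y$ as $\eta=(r,s,\tau,\sigma)$. The index $j$ stands for $L$ or $R$.

Let $\Sigma_L,\Sigma_R\subset T^*\R^2\setminus0$ be open conic sets satisfying the hypothesis of \cite{SU}:
\begin{equation}\label{A}
\begin{split}
&\text{for $(x,\xi)\in\Sigma_j$, the line $x+\R\xi$ meets $\gamma$ at a single point $\gamma(s)$, and}\\
&\text{$(x-\gamma(s))\cdot\dot\gamma^\perp(s)$ is positive if $j=L$ and negative if $j=R$.}
\end{split}
\end{equation}
The sign condition says that $x\ne\gamma(s)$, that the intersection is transversal, and that the line arrives from the side $j$. In particular, $\Sigma_L\cap\Sigma_R=\emptyset$.

The \emph{mirror map} $\C$ reflects $x$ and $\xi$ in the tangent line at $\gamma(s)$. As in \cite{SU}, we take $\Sigma_R=\C(\Sigma_L)$. Define $\C_j$ on $\Sigma_j$ by
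\[
\C_j(x,\xi)=\Big(|x-\gamma(s)|,\ s,\ \xi\cdot\frac{x-\gamma(s)}{|x-\gamma(s)|},\ \xi\cdot\dot\gamma(s)\Big).
\]
Then $\C_R\circ\C=\C_L$, and we set $\Sigma_\gamma=\C_L(\Sigma_L)=\C_R(\Sigma_R)$.

Operators on open cones have their usual microlocal meaning. We write $f\equiv g$ if $f-g\in C^\infty$. We write $A\equiv B$ on $\Sigma$ if $A-B$ is smoothing there, that is, if $Af\equiv Bf$ for all $f\in\mathcal E'$ with $\WF(f)\subset\Sigma$. An FIO on $\Sigma$ is represented by an ordinary FIO near each closed subcone with compact base, and these representatives agree modulo smoothing operators. Adjoints are taken in $L^2$.

For the last part of the theorem, let
\[
\Lambda f(t,s)=\Big(\frac{\sin(t|D|)}{|D|}f\Big)(\gamma(s)),\qquad (t,s)\in Y,
\]
be the trace of the wave with Cauchy data $(0,f)$, and let $\Lambda_j$ be its microlocalization to $\Sigma_j$. Let $h\in\mathcal E'(Y)$ with $\WF(h)\subset\Sigma_\gamma$. A solution of the wave equation is \emph{incoming from the side $j$ with Dirichlet data $h$} if its trace on $Y$ is $h$ modulo $C^\infty$, and its singularities lie on the rays that arrive at $\WF(h)$ from that side. We regard it as continued to $\R\times\R^2$ as a free wave.

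\begin{theorem}[Stefanov and Uhlmann]\label{thm1}
Assume \eqref{A}. There is an FIO $U$ of order zero on $\Sigma_L$, with canonical relation $\C$, having the following properties.

{\rm(a)} If $f_L,f_R\in\mathcal E'(\R^2)$ and $\WF(f_j)\subset\Sigma_j$, then
\begin{equation}\label{wf}
\WF\big(R_\gamma(f_L+f_R)\big)=\C_R\big(\WF(f_R-Uf_L)\big).
\end{equation}
In particular, $R_\gamma(f_L+f_R)$ is smooth in $\Sigma_\gamma$ if and only if $f_R-Uf_L$ is smooth in $\Sigma_R$.

{\rm(b)} $U^*U\equiv\Id$ on $\Sigma_L$, and $UU^*\equiv\Id$ on $\Sigma_R$.

{\rm(c)} $\Lambda_j$ is an elliptic FIO associated with $\C_j$, and $U\equiv-\Lambda_R^{-1}\Lambda_L$ on $\Sigma_L$. The parametrices are given by $\Lambda_j^{-1}h\equiv2\partial_tu|_{t=0}$, where $u$ is incoming from the side $j$ with Dirichlet data $h$.
\end{theorem}

Thus the singularities of $f_L$ and those of its unitary image $-Uf_L$ leave the same trace in the data, whatever the curvature of $\gamma$.

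\section{Proofs}

\subsection{Standard facts}
We write $R=R_\gamma$. By $\WF'(A)$ we denote the wave front set of the kernel of $A$, with the sign of the second covector reversed. Besides Poisson's formula for the wave equation, which is needed for (c) only, we use the following textbook facts.

\begin{itemize}
\item[(F1)] The wave front set of a smooth density on a submanifold lies in the conormal bundle, over the support of the density. If a distribution $u(y,x)$ has compact support in $x$, then $(y,\zeta)\in\WF(\int u\,\d x)$ only if $(y,x;\zeta,0)\in\WF(u)$ for some $x$. See \cite[Example~8.2.5, Theorem~8.2.12]{H1}.

\item[(F2)] For operators whose wave front relations have no zero covector in either factor, and whose supports allow the composition, $\WF(Af)\subset\WF'(A)\circ\WF(f)$ and $\WF'(AB)\subset\WF'(A)\circ\WF'(B)$. See \cite[Theorems~8.2.13, 8.2.14]{H1}.

\item[(F3)] Adjoints and products of FIOs associated with canonical transformations are FIOs associated with the inverse and the composed transformations. Those associated with the identity are \PDO s. An elliptic one has a two-sided microlocal parametrix of the opposite order, unique modulo smoothing operators. See \cite[Sections~25.2, 25.3]{H4}.
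\end{itemize}

\subsection{The canonical relation of $R_\gamma$}\label{sec_rel}
This computation is well known, see \cite{NC,SU}. The kernel in \eqref{R} equals
\[
\frac1{2\pi}\int e^{\i\tau(r-|x-\gamma(s)|)}\,\d\tau .
\]
Near the support of the kernel, the phase is smooth because $r>0$, and nondegenerate because its $\partial_r\partial_\tau$ derivative is $1$. The amplitude is a nonzero constant. Hence $R$ is an elliptic FIO, whose canonical relation consists of the pairs $\big((r,s,\tau,\sigma),(x,\xi)\big)$ with
\begin{equation}\label{rel}
x=\gamma(s)+r\omega,\qquad \xi=\tau\omega,\qquad \sigma=\tau\,\omega\cdot\dot\gamma(s),\qquad |\omega|=1,\quad\tau\ne0.
\end{equation}
Given $\eta$ with $|\sigma|<|\tau|$, there are exactly two solutions $\omega$, namely
\[
\omega_{L,R}=\frac\sigma\tau\,\dot\gamma(s)\pm\sqrt{1-\frac{\sigma^2}{\tau^2}}\;\dot\gamma^\perp(s).
\]
So $\eta$ is related to exactly two covectors,
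\[
\kappa_j(\eta)=(\gamma(s)+r\omega_j,\ \tau\omega_j),\qquad j=L,R,
\]
and they are mirror images in the tangent line at $\gamma(s)$. The maps $\kappa_j$ are smooth and their graphs lie in a canonical relation. They are therefore symplectic, and in particular local diffeomorphisms.

By \eqref{A}, a covector $(x,\xi)\in\Sigma_j$ is related only to $\eta=\C_j(x,\xi)$, and $(x,\xi)=\kappa_j(\eta)$. Thus $\Sigma_\gamma=\kappa_j^{-1}(\Sigma_j)$ is open, and $\C_j:\Sigma_j\to\Sigma_\gamma$ is a canonical transformation with inverse $\kappa_j$.

Let $K\subset\Sigma_\gamma$ be any closed cone with compact base. Choose \PDO s $P_j$ of order zero, with compactly supported kernels, essential support in $\Sigma_j$, and full symbol $1$ near $\kappa_j(K)$. Put
\[
R_j=RP_j.
\]
This is an FIO associated with $\C_j$. Near $\kappa_j(K)$, it is elliptic and independent of $P_j$ modulo smoothing operators. Letting $K$ vary, we obtain an elliptic FIO $R_j$ on $\Sigma_j$, and by (F3) a parametrix $R_j^{-1}$ on $\Sigma_\gamma$.

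\subsection{Reflection in a secant}\label{sec_secant}

\begin{lemma}\label{lem}
Let $\eta_0=(r_0,s_0,\tau_0,\sigma_0)$ with $|\sigma_0|<|\tau_0|$, and let $x_j$ be the base point of $\kappa_j(\eta_0)$. Let $\psi\in C_0^\infty(\R^2)$ be equal to $1$ near $x_L$ and to $-1$ near $x_R$. Then
\[
(\eta_0,\eta_0)\notin\WF'(R\psi R^*).
\]
\end{lemma}

\begin{proof}
Since $R^*h(x)=\int h(|x-\gamma(s)|,s)\,\d s$, the kernel of $R\psi R^*$ is
\begin{equation}\label{ker}
\int\psi(x)\,\delta\big(r-|x-\gamma(s)|\big)\,\delta\big(r'-|x-\gamma(s')|\big)\,\d x.
\end{equation}
This means that its value on a test function $\varphi(r,s,r',s')$ is the ordinary integral
\[
\iiint\psi(x)\,\varphi\big(|x-\gamma(s)|,s,|x-\gamma(s')|,s'\big)\,\d x\,\d s\,\d s'.
\]
We may restrict $s$ and $s'$ to a small neighborhood of $s_0$. Let $\rho_{s,s'}$ be the reflection in the line through $\gamma(s)$ with direction
\[
v(s,s')=\int_0^1\dot\gamma\big(s+t(s'-s)\big)\,\d t\ne0.
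\]
It depends smoothly on $(s,s')$, including at $s=s'$. It fixes both $\gamma(s)$ and $\gamma(s')=\gamma(s)+(s'-s)v$. For $s=s'=s_0$ the line is the tangent, so $\rho_{s_0,s_0}$ exchanges $x_L$ and $x_R$.

The substitution $x\mapsto\rho_{s,s'}x$ preserves $\d x$, $|x-\gamma(s)|$ and $|x-\gamma(s')|$. Therefore \eqref{ker} does not change if we replace $\psi$ by its even part
\[
w(x,s,s')=\tfrac12\big(\psi(x)+\psi(\rho_{s,s'}x)\big).
\]
This function is smooth, has compact support in $x$, and \emph{vanishes near $(x_L,s_0,s_0)$ and near $(x_R,s_0,s_0)$}.

The new integrand is a smooth density on the submanifold $\{r=|x-\gamma(s)|,\ r'=|x-\gamma(s')|\}$ of $Y\times Y\times\R^2$. The conormals of that submanifold are
\[
\tau\,\d\big(r-|x-\gamma(s)|\big)+\tau'\,\d\big(r'-|x-\gamma(s')|\big).
\]
Their $(\d r,\d s)$ components are $(\tau,\tau\,\omega\cdot\dot\gamma(s))$, where $x=\gamma(s)+r\omega$. If $(\eta_0,\eta_0)$ were in $\WF'(R\psi R^*)$, then (F1) would give a unit vector $\omega$ with
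\[
\sigma_0=\tau_0\,\omega\cdot\dot\gamma(s_0),\qquad\big(\gamma(s_0)+r_0\omega,s_0,s_0\big)\in\supp w.
\]
By the first condition, $\gamma(s_0)+r_0\omega$ is $x_L$ or $x_R$. This contradicts the second one.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}(a) and (b)}\label{sec_proof}
Set
\[
U=-R_R^{-1}R_L.
\]
By (F3), this is an elliptic FIO of order zero associated with $\C_R^{-1}\C_L=\C$. For $f_L,f_R$ as in (a),
\begin{equation}\label{factor}
R(f_L+f_R)\equiv R_Lf_L+R_Rf_R\equiv R_R(f_R-Uf_L).
\end{equation}
Since $R_R$ is elliptic on $\Sigma_R$, this proves \eqref{wf}.

To prove (b), fix $\eta_0\in\Sigma_\gamma$. Choose the cone $K$ in section~\ref{sec_rel} to contain $\eta_0$, and take $\psi$ as in Lemma~\ref{lem}. Then
\[
R_LR_L^*-R_RR_R^*=R\psi R^*+RBR^*,\qquad B=P_LP_L^*-P_RP_R^*-\psi.
\]
The full symbol of $B$ is $1-0-1=0$ near $\kappa_L(\eta_0)$, and $0-1+1=0$ near $\kappa_R(\eta_0)$. These are the only covectors related to $\eta_0$, so $(\eta_0,\eta_0)\notin\WF'(RBR^*)$ by (F2). The lemma says the same about $R\psi R^*$. The left-hand side is a \PDO\ by (F3), and we have shown that it is of order $-\infty$ near $\eta_0$. Since $\eta_0$ was arbitrary, $R_LR_L^*\equiv R_RR_R^*$ on $\Sigma_\gamma$. Consequently,
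\[
UU^*=R_R^{-1}R_LR_L^*(R_R^{-1})^*\equiv(R_R^{-1}R_R)(R_R^{-1}R_R)^*\equiv\Id\quad\text{on }\Sigma_R.
\]
As $U$ has a two-sided parametrix, we also get $U^*U\equiv\Id$ on $\Sigma_L$. \qed

\begin{example}
If $\gamma$ is a line, all the $\rho_{s,s'}$ are equal to one reflection $\rho$. Then $R(f\circ\rho)=Rf$, and \eqref{wf} gives $Uf\equiv-f\circ\rho$. On a curved path no single reflection leaves $R$ invariant, but each pair of centers still has its own, and that is all the kernel \eqref{ker} requires.
\end{example}

\subsection{Proof of Theorem~\ref{thm1}(c)}
The kernel of $\Lambda$ is
\[
\frac1{(2\pi)^2}\sum_\pm\pm\int e^{\i((\gamma(s)-x)\cdot\xi\pm t|\xi|)}\,\frac{\d\xi}{2\i|\xi|}.
\]
Both phases are nondegenerate, and bounded $\xi$ contribute a smooth term. On the critical sets we have $x=\gamma(s)\pm t\xi/|\xi|$, $\tau=\pm|\xi|$ and $\sigma=\xi\cdot\dot\gamma(s)$. These are the halves $\pm\tau>0$ of the relation \eqref{rel}, with $r=t$. The amplitudes are elliptic, so $\Lambda_j=\Lambda P_j$ is an elliptic FIO on $\Sigma_j$ associated with $\C_j$.

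Take $f_L$ as in (a), and let $f=f_L+Uf_L$. By \eqref{factor}, $Rf\in C^\infty(Y)$. We claim that $\Lambda f\in C^\infty(Y)$ as well. Fix $s_0\in I$. By \eqref{A}, $f$ is smooth near $\gamma(s_0)$. Subtracting a $C_0^\infty$ function changes $Rf$ and $\Lambda f$ by smooth functions, so we may assume that $f=0$ near $\gamma(s_0)$. For $s$ near $s_0$, we then have $Rf(r,s)=0$ for small $r$, and Poisson's formula, extended to such $f$ by continuity, reads
\[
\Lambda f(t,s)=\frac1{2\pi}\int_0^t\frac{Rf(r,s)}{\sqrt{t^2-r^2}}\,\d r=\frac1{2\pi}\int_0^{\pi/2}Rf(t\sin\theta,s)\,\d\theta.
\]
The last integral is smooth, which proves the claim. Thus $\Lambda_Lf_L+\Lambda_RUf_L\equiv0$ for every $f_L$, that is, $U\equiv-\Lambda_R^{-1}\Lambda_L$.

Finally, let $u$ be incoming from the side $j$ with Dirichlet data $h$. Its singularities lie on the rays
\[
t\longmapsto\big(t,\ \gamma(s)+(r-t)\omega_j;\ \tau,\ \tau\omega_j\big),\qquad(r,s,\tau,\sigma)\in\WF(h).
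\]
Hence $g=2\partial_tu|_{t=0}$ satisfies $\WF(g)\subset\kappa_j(\WF(h))\subset\Sigma_j$. The wave with Cauchy data $(0,g)$ is $u(t,x)-u(-t,x)$. By \eqref{A}, each ray meets $\gamma$ only at the time $t=r>0$, so $u(-t,x)$ has a smooth trace on $Y$. Therefore $\Lambda g\equiv h$, and $g\equiv\Lambda_j^{-1}h$.

Such a $u$ exists. Write $\Lambda_j^{-1}h\equiv g_++g_-$, where $\pm\tau>0$ on $\C_j(\WF(g_\pm))$, and take
\[
u=\sum_\pm\pm\, e^{\pm\i t|D|}(2\i|D|)^{-1}g_\pm.
\]
Its singularities lie on the rays above. Its trace is $\Lambda(g_++g_-)\equiv h$ modulo $C^\infty$, because the half $\mp\tau>0$ of \eqref{rel} does not meet $\WF(g_\pm)$. \qed

\section{The higher dimensional case: integrals over spheres centered on a hypersurface}

Let $\Gamma\subset\R^n$, $n\ge2$, be a smooth embedded hypersurface with a unit normal field. Let $R_\Gamma f(r,p)$ be the integral of $f$ over the sphere of radius $r>0$ centered at $p\in\Gamma$. Condition \eqref{A} and the maps $\C$, $\C_j$ make sense as before. The normal replaces $\dot\gamma^\perp$, the tangent hyperplane replaces the tangent line, and the restriction of $\xi$ to $T_p\Gamma$ replaces $\xi\cdot\dot\gamma$. The case $n=3$, which arises in thermoacoustic tomography, is treated in \cite[Section~4]{SU}.

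\begin{theorem}
Parts {\rm(a)} and {\rm(b)} of Theorem~\ref{thm1} hold for $R_\Gamma$ in every dimension $n\ge2$. For $n=3$, so does part {\rm(c)}.
\end{theorem}

\begin{proof}
In a local parametrization $\gamma(s)$ of $\Gamma$, the kernel is still $\delta(r-|x-\gamma(s)|)$. In \eqref{rel}, $\sigma/\tau$ now prescribes the tangential part of $\omega$. This again leaves two unit vectors, which are mirror images of each other. The surface measure on $\Gamma$ contributes to $R_\Gamma^*$ only a factor independent of $x$. So sections~\ref{sec_rel}--\ref{sec_proof} apply once we have the reflections $\rho_{s,s'}$.

After a rotation, $\gamma(s)=(s,q(s))$ locally, with $s\in\R^{n-1}$. Put
\[
G(s,s')=\int_0^1\nabla q\big(s+t(s'-s)\big)\,\d t,\qquad\text{so that}\quad q(s')-q(s)=G\cdot(s'-s).
\]
The hyperplane through $\gamma(s)$ with normal $(-G,1)$ contains $\gamma(s')$, depends smoothly on $(s,s')$, and is tangent to $\Gamma$ when $s=s'$. We let $\rho_{s,s'}$ be the reflection in it.

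For $n=3$, Kirchhoff's formula $\Lambda=(4\pi t)^{-1}R_\Gamma$ shows that $\Lambda_j$ is elliptic and that $\Lambda_R^{-1}\Lambda_L\equiv R_R^{-1}R_L$. The proof of the formula for $\Lambda_j^{-1}$ is unchanged.
\end{proof}

\end{document}
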